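# Abelian Mirrors of Orthogonal and Exceptional $N=2$ Gauge Theories in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct abelian mirror candidates for three-dimensional $N=2$ Chern–Simons-matter theories with gauge groups $Spin(N)$, $G_2$, $F_4$ and $E_6$, and for $SU(N)$ with any number of antisymmetric tensors. The gauge group, Chern–Simons couplings and monopole superpotential of the mirror are read off from the weight diagrams of the matter fields. Real masses become Fayet–Iliopoulos parameters. We prove that the half-indices of the two theories agree to all orders, for any number of flavors and with Wilson lines inserted. The proof factorizes the matter determinant into quantum dilogarithms, one for each vertex, edge and square of the weight diagram. Equivalence of the full infrared theories remains a conjecture.

## 1 Introduction

The mirror symmetry of three-dimensional $N=4$ theories [2,3] was extended to $N=2$ by de Boer, Hori, Oz and Yin [1]; see also [4]. They verified it for abelian theories and proposed mirrors for $U(N_c)$ SQCD, whose verification they left open. Further non-abelian mirrors were found in [5,6].

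More recently it was discovered that a non-abelian $N=2$ theory can have a purely abelian mirror. Such mirrors are known for unitary groups with fundamentals [7,8], and for $USp(2N)$ with fundamentals and $U(2N)$ with one antisymmetric tensor [9]. They are obtained by real mass deformations of Lagrangian $N=4$ mirror pairs, and are tested with sphere partition functions and index expansions. Orthogonal groups and theories with several antisymmetric tensors are listed as open in [9], which contains a preliminary discussion of the former. We know of no abelian mirror for SQCD with an exceptional gauge group.

This paper treats these cases by a method that needs neither branes nor an $N=4$ parent. It applies to every simple Lie algebra other than $E_7$ and $E_8$.

The half-index of a gauge theory is an inner product for which the $q$-Whittaker polynomials are orthogonal. In this basis a chiral multiplet acts as a Baxter operator of the $q$-Toda chain. For fundamentals and bifundamentals of unitary groups, Schrader and Shapiro wrote this operator as a product of quantum dilogarithms and related it to a Gaussian "Dehn twist" operator [10]; see also [11]. We borrow that strategy. We also use the idea of [12] that quantum dilogarithms define an abelian theory whose superpotential comes from linear relations among their arguments. The change of basis plays the role of the RG wall of [13], and the matter-free case of our identity is due to Cherednik and Feigin [15].

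The new ingredient is the factorization for antisymmetric, vector, spinor and $\mathbf{27}$ matter (Theorem 2). Section 2 uses it for simply-laced groups. Section 3 reaches the other groups by Higgsing, and Section 4 says what remains unproved.

## 2 Mirror Symmetry in Simply-Laced $N=2$ Theories

### 2.1 A-Model

Let $G$ be simple, simply connected and simply laced, with rank $r$, Coxeter number $h$ and simple roots $\alpha_i$ of squared length 2. The weight lattice, root lattice and set of dominant weights are $\Lambda$, $\Lambda_0$ and $\Lambda_+$. We write
$$\lambda_i=(\lambda,\alpha_i),\qquad (q)_n=(q;q)_n,\qquad (q)_\lambda=\prod_i(q)_{\lambda_i},\qquad E(z)=\frac1{(z;q)_\infty}=\sum_{n\ge0}\frac{z^n}{(q)_n}.$$

The A-model has gauge group $G$, Chern–Simons level $k$ and no superpotential. Its chiral multiplets lie in representations $R_1,\dots,R_F$, with $F\ge1$. Each $R_a$ is taken from the following table, or is the image of an entry under a diagram automorphism. The last three columns are explained in Section 2.2.

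| $G$ | $R$ | index $T(R)$ | $\hat G$ | rows of the weight diagram | cells |
|---|---|---|---|---|---|
| $SU(n)$ | $\mathbf n$ | $1$ | $A_n$ | $[1,n]$ | $2n-1$ |
| $SU(n)$ | $\wedge^2\mathbf n$ | $n-2$ | $D_n$ | $[2,n],[3,n],\dots,[n,n]$ | $2n^2-6n+5$ |
| $Spin(2n)$ | $\mathbf{2n}$ | $2$ | $D_{n+1}$ | $[1,n],[n-1,2n-2]$ | $4n+1$ |
| $Spin(10)$ | $\mathbf{16}$ | $4$ | $E_6$ | $[1,5],[3,5],[4,6],[4,8]$ | $41$ |
| $E_6$ | $\mathbf{27}$ | $6$ | $E_7$ | $[1,6],[4,6],[5,7],[5,9],[5,9],[8,9],[9,9],[9,9],[9,9]$ | $73$ |

We assume that the integer
$$\kappa=\tfrac12\sum_aT(R_a)-h-k$$
is positive. Since parity reverses $k$, this covers every level with $|k|+\frac12\sum_a T(R_a)>h$.

We use the half-index of [14], with Neumann conditions on all fields. The boundary anomaly is cancelled by $\kappa$ level-one lattice theories, whose characters are
$$\Theta_\sigma(y)=(q)_\infty^{-r}\sum_{\nu\in\sigma}q^{|\nu|^2/2}y^\nu,\qquad \sigma\in\Lambda/\Lambda_0 .$$
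Define
$$\langle f,g\rangle=\frac{(q)_\infty^r}{|W|}\oint\frac{dy}{2\pi i y}\prod_{\alpha}(y^\alpha;q)_\infty\,f(y)g(y^{-1}),\qquad \mathcal F_R(t)=\prod_{\mu\in R}E(ty^\mu),$$
where $\alpha$ runs over all roots and $\mu$ over the weights of $R$.

The $q$-Whittaker polynomials $P_\lambda$, $\lambda\in\Lambda_+$, are the orthogonal polynomials of the form $\chi_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}(q)\chi_\mu$, where the $\chi_\mu$ are Weyl characters. We need two known formulas [15]. With $\Theta=\sum_\sigma\Theta_\sigma$,
$$\langle P_\lambda,P_\mu\rangle=\delta_{\lambda\mu}(q)_\lambda,\qquad \langle\Theta P_\lambda,P_\mu\rangle=q^{|\lambda-\mu|^2/2}.\tag{1}$$
By charge conservation under the center, only the class $\sigma\ni\mu-\lambda$ contributes to the second.

Every Wilson line is a finite combination of the $P_\lambda$, so it is enough to consider
$$I\!I_A=\Big\langle\prod_{s=1}^\kappa\Theta_{\sigma_s}\prod_{a=1}^F\mathcal F_{R_a}(t_a)\,P_\lambda,\ 1\Big\rangle .\tag{2}$$
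The fugacities $t_a$ correspond to the real masses.

### 2.2 B-Model

**Weight diagrams.** The representations in the table are minuscule. Their weights have equal length, and $(\mu,\alpha_i)\in\{0,\pm1\}$. Two further standard properties are needed.

- The weights form a planar lattice $L$ [16], whose rows occupy the column intervals in the table. The highest weight is at the top left, and each step right or down subtracts a simple root, the *color* of that edge. The difference $\mu-\nu$ is a sum of simple roots exactly when $\nu$ lies weakly right of and below $\mu$. The set $L$ is closed under coordinatewise maximum and minimum.
- Any two weights satisfy $|\mu-\nu|^2\le4$. Indeed, up to a common shift they are the roots of $\hat G$ that contain its extra simple root once, and no sum of two such roots is a root.

A *cell* is a vertex, edge or unit square of $L$. A cell $c$ has a dimension $d_c$, a highest vertex $a_c$ and a lowest vertex $b_c$. We set $\beta_c=a_c-b_c$.

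We rescale the plane so that vertices have even coordinates, and label each cell by its center $(j,l)\in\mathbb Z^2$. Its *level* is $j+l$, which increases towards the lowest weight. Two cells are *adjacent* if their centers are at distance one.

A *strip* is the set of cells with a fixed odd $j$, or with a fixed odd $l$. The parallel edges in a strip all have the same color. We write $\partial p$ for the set of vertices of a strip $p$. For the $\mathbf{27}$, in Bourbaki numbering, the successive column strips have colors $1,3,4,5,6,5,4,2$ and the row strips have colors $2,4,3,1,3,4,5,6$.

Take one diagram for each $R_a$ and put
$$\{c,c'\}=(b_c,\beta_{c'})-(b_{c'},\beta_c).$$
Order all cells first by $a$ and then by level. Within one level, place $c\prec c'$ whenever $\{c,c'\}<0$. Section 2.3.1 shows that this is possible. The symmetric integer matrix
$$K_{cc'}=K_{c'c}=(\beta_c,b_{c'})\qquad(c\preceq c')$$
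does not depend on the remaining choices.

**Fields.** The B-model contains the following.

- For each cell $c$, a group $U(1)_c$ with flux $n_c$ and one chiral multiplet of unit charge.
- For $s=1,\dots,\kappa-1$, a group $U(1)^r$ with fluxes $\lambda^{(s)}_i$, which form a weight $\lambda^{(s)}\in\Lambda$. Each factor has one chiral multiplet of unit charge.
- For $s=1,\dots,\kappa$, a copy $T_s$ of the maximal torus of $G$, with flux $m^{(s)}\in\Lambda_0$ and no matter.

The Chern–Simons couplings are given by the integral quadratic form
$$\sum_{c,c'}K_{cc'}n_cn_{c'}+\sum_{s=1}^\kappa\Big[2\big(m^{(s)},\lambda^{(s)}-\lambda^{(s-1)}\big)-|m^{(s)}|^2\Big],\qquad \lambda^{(0)}=0,\quad\lambda^{(\kappa)}=\sum_cn_cb_c.\tag{3}$$
These are the effective levels at positive flux. The bare level of each $U(1)$ that carries a chiral multiplet is lower by $\frac12$.

The chiral multiplets have R-charge zero. The mirror map assigns to $U(1)_c$ the topological fugacity
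$$z_c=(-q^{1/2})^{d_c}\,t_a\qquad\text{for $c$ in the diagram of }R_a.\tag{4}$$
All other topological fugacities are 1. Thus real masses become Fayet–Iliopoulos parameters.

**Superpotential.** We write the fluxes $n_c$ as formal sums of cells. For an edge $e$ with top vertex $a$ and bottom vertex $b$, define the fluxes $x(e)=e-b$ and $x'(e)=a-e$. List the strips of each color in the order $\prec$, running through all the diagrams.

The superpotential is a sum of dressed monopole operators with $m^{(s)}=\lambda^{(s)}-\lambda^{(s-1)}$. Their other nonzero fluxes are of four types.

1. The flux $(j,l)-(j+1,l)-(j,l+1)+(j+1,l+1)$, whenever these four cells exist in one diagram.
2. The fluxes $x(e)-x(e')$ and $x'(e)-x'(e')$. Here $e$ is the last edge of a strip and $e'$ is the first edge of the next strip of the same color.
3. The flux $x(e)$, where $e$ is the last edge of color $i$.
4. The flux $\lambda^{(s)}=-\alpha_i$, for each $i$ and $1\le s\le\kappa$. Let $e'$ be the first edge of color $i$. For $s=\kappa-1$ we add the flux $-x(e')$. For $s=\kappa$ the flux is $-x'(e')$, which gives $\lambda^{(\kappa)}=-\alpha_i$ by (3).

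For example, $E_6$ at level zero with $F\ge5$ flavors has $\kappa=3F-12$. Its B-model is a $U(1)^{109F-150}$ theory with $91F-78$ chiral multiplets.

**Half-index.** We impose Neumann conditions on the $T_s$, and couple them to the same $\kappa$ lattice theories as in the A-model. The other vector multiplets get Dirichlet conditions, and the chiral multiplets get the deformed Dirichlet conditions $D_c$ of [14]. We insert the Wilson line with charge $\lambda$ under $T_\kappa$ and charge $(\beta_c,\lambda)$ under $U(1)_c$.

Each Dirichlet $U(1)$ with its chiral multiplet contributes a flux sum with weight $(q^{1+n};q)_\infty/(q)_\infty=1/(q)_n$. Each $T_s$ integral extracts one coefficient of $\Theta_{\sigma_s}$. The result is
$$I\!I_B=\sum_{n_c\ge0}\ \sum_{\lambda^{(1)},\dots,\lambda^{(\kappa-1)}\in\Lambda_+}\frac{q^{\frac12n\cdot Kn+\sum_cn_c(\beta_c,\lambda)+\frac12\sum_{s=1}^\kappa|\lambda^{(s)}-\lambda^{(s-1)}|^2}\ \prod_cz_c^{n_c}}{\prod_c(q)_{n_c}\ \prod_{s=1}^{\kappa-1}(q)_{\lambda^{(s)}}}.\tag{5}$$
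Now $\lambda^{(\kappa)}=\lambda+\sum_cn_cb_c$, and the sum is restricted to $\lambda^{(s-1)}-\lambda^{(s)}\in\sigma_s$. At each order in the $t_a$, the sum over $n$ is finite and the other sums converge as $q$-series.

### 2.3 Verification of the Mirror Symmetry

**Theorem 1.** *For all $G$, $R_a$, $\kappa\ge1$, $\sigma_s$ and $\lambda$ as above, $I\!I_A=I\!I_B$.*

This follows from an identity for a single chiral multiplet. On the vector space with basis $|\lambda\rangle$, $\lambda\in\Lambda$, define
$$y^\mu|\lambda\rangle=|\lambda+\mu\rangle,\qquad X^\beta|\lambda\rangle=q^{(\beta,\lambda)}|\lambda\rangle,\qquad X_i=X^{\alpha_i}.$$
Let
$$Q_R(t)=\prod_cE\big((-1)^{d_c}\,t\,y^{b_c}X^{\beta_c}\big),\tag{6}$$
where the cells of $R$ are taken from left to right in the order $\prec$.

**Theorem 2.** *For dominant $\lambda$, the vector $Q_R(t)|\lambda\rangle$ has only dominant components, and*
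$$\mathcal F_R(t)\,P_\lambda=\sum_\mu\langle\mu|Q_R(t)|\lambda\rangle\,P_\mu .$$

For the doublet of $SU(2)$, (6) reads $E(ty)E(-ty^{-1}X)E(ty^{-1})$. Its linear term gives the familiar rule $(y+y^{-1})P_n=P_{n+1}+(1-q^n)P_{n-1}$.

We prove Theorem 2 in two steps. First we show that $Q_R$ intertwines with the Gaussian kernel in (1). Then we show that this property determines it.

#### 2.3.1 The Geometry of the Weight Diagram

**Lemma 1.** *Let $p\neq p'$ be strips of the same color in one diagram. After exchanging them if necessary, the level of each vertex of $\partial p'$ exceeds that of each vertex of $\partial p$ by at least 4. If the difference is exactly 4, the two vertices are the top and bottom of a square.*

*Proof.* Take edges of color $i$ from $a$ to $b$ in $p$ and from $a'$ to $b'$ in $p'$. Since $(a-a',\alpha_i)=0$, we have $|b-a'|^2=|a-a'|^2+2$. The left side is at most 4. Hence $a-a'$ is a root, which we may take to be positive.

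Suppose $p$ is a column strip. If $a'$ were in the column of $a$, the maximum of $a'$ and $b$ would lie in $L$, and the edge from $a'$ to $b'$ would belong to $p$. So $a'$ lies beyond $p$, and $b-a'$ is a sum of simple roots.

This sum has squared length 4, so it has at least two terms. If it has exactly two, they are orthogonal and span a square. Finally, the levels of successive edges in a strip differ by only 2, so $a-a'$ has the same sign for all pairs of edges. ∎

We now deform the monomials in (6). Fix a vertex $\nu$, and call a strip *passed* if it separates $\nu$ from the highest weight. Split $\beta_c=\beta_c'+\beta_c''$, where $\beta'_c$ is the sum of the colors of the passed strips containing $c$. The *marked vertex* $\mu_c=b_c+\beta_c'$ is the vertex of $c$ farthest from $\nu$. Put
$$Z_c=(-1)^{d_c}\,t\,X^{\beta_c'}y^{\mu_c}X^{\beta_c''}.$$
Then
$$Z_{c'}Z_c=q^{\{c,c'\}_\nu}Z_cZ_{c'},\qquad \{c,c'\}_\nu=(\mu_c,\beta_{c'})-(\mu_{c'},\beta_c).$$
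When $\nu$ is the highest or the lowest weight, this pairing equals $\{c,c'\}$.

Define an antisymmetric function $\epsilon_1$ as follows. Set $\epsilon_1(j,j+1)=1$. Set $\epsilon_1(j,j+2)=1$ if $j$ is odd and $\nu$ is not in column $j+1$. All other values $\epsilon_1(j,j')$ with $j'\geq j$ are zero. Define $\epsilon_2$ in the same way for rows.

**Lemma 2.** *If the levels of $c=(j,l)$ and $c'=(j',l')$ differ by at most one, then*
$$\{c,c'\}_\nu=\epsilon_1(j,j')+\epsilon_2(l,l').$$

*Proof.* Let $c'$ lie in a column strip $p$ of color $i$. We claim that $(\mu_c,\alpha_i)$ equals $+1$ if $\mu_c$ is in column $j'-1$, equals $-1$ if it is in column $j'+1$, and vanishes otherwise.

The product $(\mu_c,\alpha_i)$ is $\pm1$ exactly when $\mu_c$ is the top or bottom of an edge of color $i$. If that edge were in a strip other than $p$, Lemma 1 would put $c$ and $c'$ at least three levels apart.

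Conversely, suppose $\mu_c$ is in column $j'-1$ but not in $\partial p$. The lattice property places it above the first row of $p$. The level of $c$ is then at least two less than that of any cell of $p$, contrary to the hypothesis. Column $j'+1$ is symmetric, so the claim holds.

The same claim holds for rows, and with $c$ and $c'$ exchanged. Substituting into $\{c,c'\}_\nu$ gives the formula. ∎

In particular, two cells on one level can fail to commute only if they differ by $\pm(2,-2)$. These pairs form a union of paths, so any orientation of them extends to a total order.

Call an order *admissible* if it increases with the level and, within a level, has $c\prec c'$ whenever $\{c,c'\}_\nu<0$. Admissible orders exist, and any two differ by exchanges of commuting cells. Lemma 2 also gives, for $c\prec c'$ at most one level apart,
$$\{c,c'\}=1\ \text{ if $c,c'$ are adjacent},\qquad\{c,c'\}\le0\ \text{ otherwise}.\tag{7}$$

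#### 2.3.2 A Sequence of Pentagon Moves

Let $Q^\nu=\prod_cE(Z_c)$ in an admissible order. For the highest weight this is $Q_R$. For the lowest weight we call it $Q_R^+$. With $\mathcal N=\prod_iE(qX_i)$, we will show that
$$\mathcal N\,Q_R=Q_R^+\,\mathcal N\tag{8}$$
as formal power series in $t$ and the $X_i$. The only identity used is the pentagon relation [17],
$$E(u)E(v)=E(v)E(-vu)E(u)\qquad(uv=qvu).\tag{9}$$

Say that $c$ is *attached* to a strip $p$ if $\mu_c\in\partial p$. A cell commutes with $X_i$ unless it is attached to a strip of color $i$.

For $p,p'$ as in Lemma 1, cells attached to $p$ have strictly smaller level than cells attached to $p'$. To see this, note that a cell is at most two levels from its marked vertex. Equal levels would therefore force both cells to be the square of Lemma 1, with two different marked vertices.

We can thus insert each $E(qX_i)$ into $Q^\nu$ to the right of all cells attached to passed strips of color $i$, and to the left of all cells attached to the other strips of color $i$. Call the result $U^\nu$. It is well defined, because the relative order of every noncommuting pair is fixed.

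For the highest and lowest weights, $U^\nu$ is the left and the right side of (8). So it suffices to show that $U^\nu$ is unchanged when $\nu$ takes one step across a strip $p$. By symmetry, let $p$ be the column strip at $j$, with color $i$.

Before and after the step, the cells attached to $p$ are exactly
$$c_1(l)=(j-1,l),\qquad c_2(l)=(j,l),\qquad c_3(l)=(j+1,l),$$
with $l$ in the range of $p$. The marked vertex of any other cell points away from $\nu$ and misses $\partial p$.

Only the monomials of the $c_2(l)$ change, from $Z^{\rm old}_{c_2}=-Z_{c_3}X_i$ to $Z^{\rm new}_{c_2}=-X_iZ_{c_1}$. By (9),
$$\begin{aligned}E(qX_i)\,E(Z_{c_1})&=E(Z_{c_1})\,E(Z^{\rm new}_{c_2})\,E(qX_i),\\ E(qX_i)\,E(Z^{\rm old}_{c_2})\,E(Z_{c_3})&=E(Z_{c_3})\,E(qX_i).\end{aligned}\tag{10}$$

Order the cells outside $p$ admissibly, with the extra rule that $(j+1,l)\prec(j-1,l+2)$ whenever these two cells commute. We claim that in the old product each $c_2(l)$ may be placed immediately before $c_3(l)$.

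Before the step, $\epsilon_1(j,j+2)=1$ and $\epsilon_1(j-2,j)=0$. Lemma 2 then gives $\{c_2(l),u\}_\nu\ge0$ for every $u$ on the same level, so $c_2(l)$ may be placed last on its level. On the next level, the cells other than $c_3(l)$ that fail to commute with it are:

- $c_2(l+1)$, which is last on its own level;
- $(j-1,l+2)$ when $\epsilon_2(l,l+2)=0$, which follows $c_3(l)$ by the extra rule;
- $(j+3,l-2)$ when $\epsilon_2(l-2,l)=1$, which follows $c_3(l)$ by admissibility.

This proves the claim.

After the step, $\epsilon_1(j-2,j)=1$ and $\epsilon_1(j,j+2)=0$. The same argument rotated by $180^\circ$ shows that each new $c_2(l)$ may be placed immediately after $c_1(l)$. The rotation preserves the extra rule, so one order of the cells outside $p$ serves for both products.

In each product, $c_2(l)$ has the same marked vertex as the cell it now adjoins. Hence the factors $E(qX_{i'})$ with $i'\ne i$ can be given the same positions in both products without separating these pairs.

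Now move $E(qX_i)$ to the right through the cells attached to $p$. By (10), this turns the old product into the new one. This proves (8).

#### 2.3.3 $I\!I(\text{A-Model})=I\!I(\text{B-Model})$

Let $\Gamma$ be the operator with $\langle\mu|\Gamma|\lambda\rangle=q^{|\lambda-\mu|^2/2}$. For a finite sum $O$ of monomials $y^\nu X^\beta$ we have $\Gamma O=O^\gamma\Gamma$, where $\gamma$ is the automorphism
$$(y^\nu X^\beta)^\gamma=q^{-(\nu,\beta)-|\beta|^2/2}\,X^\beta y^{\nu+\beta}.$$
Since $|a_c|=|b_c|$, we get $Q_R^\gamma=Q_R^+$. By (8), every coefficient $O$ in the $t$-expansion of $Q_R$ satisfies
$$O^\gamma=\mathcal NO\mathcal N^{-1}.\tag{11}$$
Here $\mathcal Ny^\nu\mathcal N^{-1}=y^\nu\prod_i(qX_i;q)_{\nu_i}$ is rational in $X$.

**Lemma 3.** *A finite sum $O=\sum_{\beta\in\Lambda}O_\beta(y)X^\beta$ that satisfies (11) is a polynomial in the $X_i$, and it is determined by $O_0$.*

*Proof.* Let $\beta$ be minimal in the dominance order among the exponents with $O_\beta\ne0$. Conjugation by $\mathcal N$ does not change the $X^\beta$ term, while $\gamma$ translates its finite $y$-support by $\beta$. Hence $\beta=0$. For uniqueness, apply this to the difference of two solutions. ∎

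**Lemma 4.** *Let $f$ be a Weyl-invariant Laurent polynomial. In the basis $P_\lambda$, multiplication by $f$ is given by a solution $M_f$ of (11) with $(M_f)_0=f$.*

*Proof.* By linearity we may take $f$ to have integer coefficients. Write $fP_\lambda=\sum_\nu c_\nu(\lambda)P_{\lambda+\nu}$, with $c_\nu(\lambda)=0$ if $\lambda+\nu$ is not dominant. By triangularity and orthogonality, $\nu$ runs over a finite set independent of $\lambda$.

Evaluating $\langle\Theta fP_\lambda,P_\mu\rangle$ in two ways with (1) gives
$$\sum_\nu c_\nu(\lambda)\,q^{|\lambda+\nu-\mu|^2/2}=\sum_{\nu:\ \mu-\nu\in\Lambda_+}c_\nu(\mu-\nu)\frac{(q)_\mu}{(q)_{\mu-\nu}}\,q^{|\lambda+\nu-\mu|^2/2}.\tag{12}$$
Divide by $q^{|\lambda-\mu|^2/2}$. For fixed $\mu$, the right side is then a Laurent polynomial in $q^\lambda$. Choose finitely many $\mu$ for which the matrix $q^{-(\nu,\mu)}$ is invertible. Solving for the $c_\nu(\lambda)$ shows that they are Laurent polynomials in $q^\lambda$ on all of $\Lambda_+$. They define the finite sum $M_f$.

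For $\mu$ far from the walls, (12) says that
$$\langle\mu|M_f^\gamma\,\Gamma|\lambda\rangle=\langle\mu|\mathcal NM_f\mathcal N^{-1}\Gamma|\lambda\rangle.$$
Gaussians in $\lambda$ with different centers are linearly independent, so (11) follows.

By Lemma 3, $(M_f)_0$ is the $q$-adic limit of the coefficients $c_\nu(\lambda)$ as all $\lambda_i\to\infty$. To compute it, set
$$\tilde P_\lambda=\sum_{w\in W}w\Big[y^\lambda\prod_{\alpha>0}E(y^{-\alpha})\Big].$$
Fix a power $q^M$. Modulo $q^M$ and for large $\lambda$, Weyl's formula writes $\tilde P_\lambda$ as $\chi_\lambda$ plus finitely many lower characters. For $\mu<\lambda$, the product $\langle\tilde P_\lambda,\chi_\mu\rangle$ is proportional to the constant term of $y^\lambda\chi_\mu(y^{-1})\prod_{\alpha>0}(y^\alpha;q)_\infty$, which vanishes.

The Gram matrix of the characters is the identity modulo $q$, so $P_\lambda\equiv\tilde P_\lambda$ modulo $q^M$. If $f=\sum f_\nu y^\nu$, then $f\tilde P_\lambda=\sum f_\nu\tilde P_{\lambda+\nu}$. Therefore $c_\nu(\lambda)\to f_\nu$. ∎

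At $X=0$ only the vertices survive in (6), and $Q_R(t)$ reduces to $\mathcal F_R(t)$. Lemmas 3 and 4, applied at each order in $t$, now prove Theorem 2.

To prove Theorem 1, expand every dilogarithm. Using $K_{cc}=(\beta_c,b_c)=-d_c$, we find
$$Q_{R_1}(t_1)\cdots Q_{R_F}(t_F)|\lambda\rangle=\sum_{n_c\ge0}q^{\frac12n\cdot Kn+\sum_cn_c(\beta_c,\lambda)}\prod_c\frac{z_c^{n_c}}{(q)_{n_c}}\ \Big|\lambda+\sum_cn_cb_c\Big\rangle .$$
By Theorem 2, the non-dominant terms cancel and the rest is the expansion of $\prod_a\mathcal F_{R_a}(t_a)P_\lambda$. By (1),
$$\Theta_\sigma P_\mu=\sum_{\mu'\in\Lambda_+\cap(\mu+\sigma)}\frac{q^{|\mu-\mu'|^2/2}}{(q)_{\mu'}}P_{\mu'}.$$
Applying this $\kappa$ times and taking the coefficient of $P_0$ turns (2) into (5). ∎

#### 2.3.4 The Action of the $U(1)$ Symmetries

It remains to check that the superpotential of Section 2.2 is allowed, and that it leaves exactly the $F$ symmetries that appear in (4).

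A monopole is neutral under $T_s$ when $m^{(s)}=\lambda^{(s)}-\lambda^{(s-1)}$. The form (3) then induces a charge $g$ under each of the remaining $U(1)$'s. The standard one-loop formula [4,12] shows that the monopole can be dressed to a gauge-invariant chiral operator if

- $g=\min(\text{flux},0)$ for each such $U(1)$ with nonzero flux, and
- $g\ge0$ for each such $U(1)$ with zero flux.

In the second case the dressing is the $g$-th power of the corresponding chiral field.

The R-charge is $\sum_cd_cn_c$ plus the absolute values of the negative fluxes among the $n_c$ and the $\lambda_i^{(s)}$, $s<\kappa$. For each of the four types this equals 2. The total flux in each diagram is zero, so the operators carry no $t_a$ charge.

For the $s$-th group $U(1)^r$, the charges $g$ are the coefficients of $2\lambda^{(s)}-\lambda^{(s-1)}-\lambda^{(s+1)}$ in the simple roots. They vanish except for type 4. There they are $-2$ on the factor with flux $-2$, and $+1$ on the $i$-th factors of the neighboring groups. This is as required.

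For $U(1)_u$ the charge is
$$g_u=(Kn)_u+(m^{(\kappa)},b_u)=\Big(m^{(\kappa)}+\sum_vn_v\beta_v,\ b_u\Big)+\sum_{v\succ u}n_v\{v,u\}.$$
It follows that $g_u=\sum_{v\succ u}n_v\{v,u\}$ for types 1, 2 and 4, and that $g_u=-\sum_{v\preceq u}n_v\{v,u\}$ for types 1, 2 and 3.

*Type 1.* Write the flux as $c-c_1-c_2+c'$. The cells $c_1$ and $c_2$ commute, so (7) gives $g=-1$ at both. Also $g=0$ at $c$, at $c'$, and outside the interval between them. Any other cell on the level of $c_1,c_2$ commutes with at least one of them. So for every remaining $u$, $g_u$ equals $-\{c,u\}$ or $-\{u,c'\}$. Both are nonnegative by (7).

*Type 2.* Consider the flux $e-b-e'+b'$ of color $i$. We have $g=-1$ at $b$ and $e'$, and $g=0$ at $e$, at $b'$ and outside the interval. Three ranges remain.

- For $e\prec u\prec b$, $g_u=-\{e,u\}\ge0$, because $b$ is the only later cell adjacent to the last edge $e$.
- For $e'\prec u\prec b'$, $g_u=-\{u,b'\}\ge0$, because $e'$ is the only earlier cell adjacent to $b'$.
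- For $b\prec u\prec e'$, $g_u=(\alpha_i,b_u)$. This is negative only if $b_u$ is the bottom of an edge of color $i$. Such a cell lies between the first edge of the strip in question and the bottom of its last edge. By Lemma 1, none occurs in this range.

The flux $x'(e)-x'(e')$ is handled by reversing the order and exchanging top and bottom vertices. For types 3 and 4 the computation is the first or second half of the one just given.

Finally we count symmetries. The chiral multiplets have independent gauge charges, so a global $U(1)$ is a linear function $\zeta$ of the $n_c$ and the $\lambda^{(s)}$, $s<\kappa$. Suppose $\zeta$ preserves the superpotential.

Type 1 makes $\zeta(x(e))$ and $\zeta(x'(e))$ constant along each strip. Type 2 makes them depend only on the color. Types 3 and 4 make them vanish, and also remove the dependence on the $\lambda^{(s)}$. Thus $\zeta$ is constant on each diagram, and the unbroken symmetry is $U(1)^F$. This is the maximal torus of the flavor group of the A-model.

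## 3 Breaking the Gauge Group by a Superpotential

### 3.1 A-Model

The non-simply-laced groups arise as stabilizers $H$ of a generic vector in a representation $R_0$.

| $G$ | $R_0$ | $H$ | $d$ |
|---|---|---|---|
| $SU(2n)$ | $\wedge^2$ | $USp(2n)$ | $n$ |
| $Spin(2n)$ | $\mathbf{2n}$ | $Spin(2n-1)$ | $2$ |
| $E_6$ | $\mathbf{27}$ | $F_4$ | $3$ |
| $Spin(7)$ | $\mathbf 8$ | $G_2$ | $2$ |

In each case the invariants of $R_0$ are generated by one polynomial $I$ of degree $d$, and the level set $I=1$ is $G_{\mathbb C}/H_{\mathbb C}$. As representations of $H$, $\mathfrak g\oplus\mathbf1=\mathfrak h\oplus R_0$.

Add to the A-model a flavor $R_0$ with fugacity $t_0$, a singlet $S$, and the superpotential $S(I-1)$. The theory flows to an $H$ gauge theory at the same level, with matter $R_a|_H$. Any singlets in $R_a|_H$ are free fields and factor out of the half-index.

With Dirichlet conditions, $S$ contributes $(t_0^d;q)_\infty$, and the superpotential sets $t_0=1$. We claim that for any series $f$ of $G$-characters,
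$$(t_0^d;q)_\infty\,\big\langle\mathcal F_{R_0}(t_0)f,1\big\rangle_G\Big|_{t_0=1}=\big\langle f|_H,1\big\rangle_H .\tag{13}$$

In terms of Haar measure, the bracket on the left is
$$\int_Gdg\ f(g)\ \frac{\prod_{m\ge1}\det_{\mathfrak g}(1-q^mg)}{\prod_{m\ge0}\det_{R_0}(1-t_0q^mg)} .$$
Each module of covariants of $R_0$ is free of finite rank over $\mathbb C[I]$. So for any character $\chi$, the expression
$$(1-t_0^d)\int_G\frac{\chi(g)}{\det_{R_0}(1-t_0g)}\,dg$$
is a polynomial in $t_0$. By Frobenius reciprocity its value at $t_0=1$ is $\int_H\chi$.

Apply this order by order in $q$. On $H$, the factors with $m\ge1$ reduce to $\prod_{m\geq 1}\det_{\mathfrak h}(1-q^mg)/(q)_\infty$. The remaining factor $(qt_0^d;q)_\infty$ cancels the denominator, which proves (13).

### 3.2 B-Model

In the first three cases, the middle level of the diagram of $R_0$ contains exactly $d$ vertices, and their weights add to zero. Let $V$ be the monopole with unit flux on these vertices. They commute with every cell on their level, so $g_u=0$ for all $u$.

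Hence $V$ is gauge invariant and has fugacity $t_0^d$, the same as $I$. The B-model for $H$ is that of Section 2.2, with the singlet $S$ and the additional superpotential $S(V-1)$. For $G_2$ we start from $Spin(8)$ and apply this twice, to a vector and to a spinor.

Theorem 1 and (13) give the following.

**Theorem 3.** *The half-index of the $H$ theory, with any Wilson line restricted from $G$, equals $(t_0^d;q)_\infty\,I\!I_B$ at $t_0=1$. For $G_2$ there are two such factors.*

This covers $Spin(2n-1)$ with vectors, $Spin(7)$ and $Spin(9)$ with vectors and spinors, $G_2$ with $\mathbf 7$'s, and $F_4$ with $\mathbf{26}$'s. It also covers $USp(2n)$ with fundamentals and antisymmetric tensors.

## 4 Comments on $N=2$ Theories

We have proved the equality of half-indices, with the same boundary lattice theories on both sides, and the operator identity behind it. We have also shown that the B-model admits a superpotential that leaves exactly the required symmetries. Theorem 2 implies that the operators $Q_R(t)$ commute with one another on the dominant weights. The half-index (5) is therefore invariant under permutations of identical flavors, although its Lagrangian has no such symmetry.

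We conjecture that the A- and B-models flow to the same infrared theory. We have not compared partition functions on closed manifolds. The pentagon argument of Section 2.3.2 is suited to that problem, but the convergence and completeness questions it raises are not settled here.

We have not compared the full sets of vacua either. This needs particular care when part of the center acts trivially on all the matter, as for $Spin(2n)$ with vectors only. The A-model can then have vacua fixed by the one-form symmetry, and these need not appear as regular Bethe vacua of an abelian theory.

The proof uses the planarity of the weight diagram and the bound $|\mu-\nu|^2\le4$. Both fail for the $\mathbf{56}$ of $E_7$ and for the spinors of $Spin(12)$. Those cases, and $E_8$, remain open.
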